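\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\Mch}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\st}{st}

\title{Wasserstein Stability for Persistence Diagrams without a Common Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cellular stability theorem of Skraba and Turner bounds the $p$-Wasserstein distance between two persistence diagrams by the $\ell^p$ distance between the filtering functions. It requires both functions to be constant on the cells of one finite complex. We extend it, with the same constant, to functions on two unrelated and possibly infinite CW structures. No common refinement is used, and one matching works for every convex cost. We also prove a version for arbitrary continuous functions. As applications we find the exact stability constant for grayscale images in every dimension, the order of the best constant for two triangulations, and the order of the $L^p$ modulus of continuity for trigonometric polynomials.
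\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Persistence diagrams are useful in practice because they depend stably on their input. For the bottleneck distance this is the theorem of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}. For the $p$-Wasserstein distances, including the much used cases $p=1,2$, the central result is the following.

\begin{theorem}[Skraba and Turner \cite{ST}]\label{thm:ST}
Let $f,g$ be monotone functions on the cells of a finite CW-complex $K$, and let $p\geq1$. Then
\begin{enumerate}
\item[(i)] $W_p(\Dgm(f),\Dgm(g))^p\leq\sum_{\sigma\in K}|f(\sigma)-g(\sigma)|^p$,
\item[(ii)] $W_p(\Dgm_k(f),\Dgm_k(g))^p\leq\sum_{\dim\sigma\in\{k,k+1\}}|f(\sigma)-g(\sigma)|^p$.
\end{enumerate}
\end{theorem}

The constant $1$ cannot be lowered. The hypotheses, however, are much stronger than those of bottleneck stability. The theorem does not directly compare two meshes of one domain, or functions which vary inside the cells. Its right hand side also grows under subdivision, although the diagrams do not change.

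These restrictions come from the proof, which follows the diagram along the segment from $f$ to $g$, as in \cite{CEM}, and needs a cellular model for every function on that segment. We do not interpolate. We construct a matching directly from the induced matchings of Bauer and Lesnick \cite{BaL}, and we count how many births and deaths it moves across each interval $[s,t]$. Each count is bounded by the dimension of a kernel or cokernel which can be estimated using only one of the two cell structures.

The paper contains the following results.
\begin{enumerate}
\item An extension of both parts of Theorem~\ref{thm:ST} to two different, possibly infinite, CW structures (Theorem~\ref{thm:main}). It holds for all convex costs at once, and for no other nondecreasing cost. On one complex, the counts of cells can be replaced by Betti numbers (Corollary~\ref{cor:betti}).
\item A version for arbitrary continuous functions on finite simplicial or cubical complexes (Theorem~\ref{thm:cont}).
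\item Three applications with matching lower bounds. For grayscale images in dimensions $2$ and $3$ the optimal constants are $3^{1/p}$ and $7^{1/p}$, in place of $9$ and $27$ in \cite{ST}, and we give a formula in every dimension (Theorem~\ref{thm:image}). For two triangulations of dimension $d$ the best constant has order $(2^d/\sqrt d)^{1/p}$ (Theorem~\ref{thm:tri}). For trigonometric polynomials the $L^p$ analogue of Theorem~\ref{thm:ST} fails by a power of $\log/\log\log$, which we determine (Theorem~\ref{thm:trig}).
\end{enumerate}

\section{Preliminaries}

Homology has coefficients in a fixed field, and $x_+=\max(x,0)$. For a persistence module $M$ indexed by $\R$, let $\rk_M(s,t)$ be the rank of $M_s\to M_t$. The module is \emph{q-tame} if this is finite for all $s<t$. Submodules and quotients of q-tame modules are q-tame.

\begin{theorem}[\cite{CSGO}]
A q-tame module $M$ has a persistence diagram $\Dgm(M)$. This is the unique countable multiset of points $(b,e)$, with $-\infty\leq b<e\leq\infty$, such that
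\begin{equation}\label{eq:rank}
\rk_M(s,t)=\#\{(b,e)\in\Dgm(M): b<s,\ t<e\}
\end{equation}
whenever $s<t$ are not coordinates of its points. The diagrams of $\delta$-interleaved q-tame modules have bottleneck distance at most $\delta$. The sublevel set homology of a continuous function on a finite polyhedron is q-tame.
\end{theorem}

We call $b$ the birth, $e$ the death and $e-b$ the lifetime. A real number is \emph{regular} if it is not a coordinate in any of the diagrams under discussion. This excludes countably many numbers. We write $\Dgm_k(f)$ for the diagram of $H_k(\{f\leq t\})$. The open sublevel sets give the same diagram.

\begin{definition}
A \emph{matching} $\Mch$ of two diagrams is a countable family of pairs $(x,y)$. Every point of the first diagram occurs once as $x$, every point of the second occurs once as $y$, and all other entries are diagonal points $(c,c)$ with $c\in[-\infty,\infty]$. A pair $((b,e),(b',e'))$ consists of two \emph{moves}, one from $b$ to $b'$ and one from $e$ to $e'$. A move from $a$ to $a'$ has length $|a-a'|$, which is $0$ if $a=a'=\pm\infty$. It \emph{crosses $[s,t]$ upwards} if $a<s$ and $t<a'$, and \emph{downwards} if $a'<s$ and $t<a$.
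\end{definition}

\begin{definition}
A \emph{cost} is a nonzero nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, extended by $\phi(\infty)=\infty$. Let $\cost_\phi(\Mch)$ be the sum of $\phi(\text{length})$ over the moves of $\Mch$. For $1\leq p<\infty$, the distance $W_p$ is given by $W_p^p=\inf_{\Mch}\cost_\phi(\Mch)$ with $\phi(x)=x^p$. The total distance is
$$W_p(\Dgm(f),\Dgm(g))^p=\sum_kW_p(\Dgm_k(f),\Dgm_k(g))^p.$$
\end{definition}

These are the distances used in \cite{ST}. Bottleneck bounds can be read off from the costs $(x-\delta)_+$. Every convex cost has the form
$$\phi(x)=\int_{[0,\infty)}(x-\delta)_+\,d\mu(\delta),$$
where $\mu([0,\delta])$ is the right derivative of $\phi$ at $\delta$. This lets us compute costs from crossings.

\begin{lemma}\label{lem:integrate}
Given a countable family of moves, let $n(s,t)$ be the number which cross $[s,t]$ in either direction. Put $\Theta(\delta)=\int_\R n(s,s+\delta)\,ds$ for $\delta>0$ and $\Theta(0)=\sup_{\delta>0}\Theta(\delta)$. For convex $\phi$, the total cost of the family is $\int\Theta\,d\mu$.

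In particular, suppose that two families satisfy $n(s,s+\delta)\leq Cn'(s,s+\delta)$ for every $\delta>0$ and almost every $s$. Then the cost of the first is at most $C$ times the cost of the second.
\end{lemma}
\begin{proof}
A move of length $\lambda$ crosses $[s,s+\delta]$ for a set of $s$ of measure $(\lambda-\delta)_+$. Hence $\Theta(\delta)=\sum(\lambda-\delta)_+$ for all $\delta\geq0$. Integrate against $\mu$.
\end{proof}

Our CW-complexes have countably many cells, and a cell means an open cell. Let $[\sigma]$ be the smallest subcomplex containing $\sigma$. Its cells are the \emph{faces} of $\sigma$. The \emph{star} $\st\sigma$ is the union of the cells which have $\sigma$ as a face. A real function is \emph{monotone} if it is constant on cells and its sublevel sets are subcomplexes. For a union of cells $Y$, let $\#_kY$ be its number of $k$-cells.

\section{Earlier stability results and their scope}

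\subsection{Analytic and algebraic bounds}
Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{CEHM} bound $W_p$ for Lipschitz functions by a power of $\|f-g\|_\infty$, provided $p$ is large enough. Perez \cite{Pe1,Pe2} obtains bounds of this kind for H\"older and Sobolev functions. They do not take into account where the perturbation occurs. Buhovsky et al.\ \cite{BPPPSS}, following Yomdin, count the long bars of one function by approximating it locally by polynomials. We use this idea in Section~\ref{sec:Lp}.

Earlier arXiv versions of \cite{ST} express $W_p$ through the kernels and cokernels of spans $M\leftarrow A\to N$; see also \cite{BSS,AGRS}. Bjerkevik and Lesnick \cite{BjL} prove a universality statement for Theorem~\ref{thm:ST} and extend the theorem to two parameters, again on one finite complex.

For two functions, the natural span has $A_t=H_k(\{f\leq t\}\cap\{g\leq t\})$. On different complexes its kernels depend on how the cells intersect, and can be arbitrarily large. We discard them by passing to the image of $A$ in the homology of the union. Images of this kind are used for sub-barcodes by Chubet, Gardner and Sheehy \cite{CGS}, and common subquotients of interleaved modules are used by Bjerkevik \cite{Bj}.

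\subsection{Two cell structures}
One can apply Theorem~\ref{thm:ST} on a common refinement, if a finite one exists. This is wasteful, since two linear triangulations of a square with $n$ cells each can cross in a quadratic number of points. One might hope instead to bound $W_p^p$ by the sum of $\sup_\sigma|f-g|^p$ over the cells of both complexes. That is false, with any constant.

\begin{example}\label{ex:sphere}
Let $K$ divide $S^2$ into two hemispheres, with $n\geq2$ vertices and $n$ edges on the equator. Draw a piecewise smooth simple arc which starts at the first vertex, visits the others in order, ends at the last, and otherwise stays in the open northern hemisphere. Let $L$ have this arc as its only edge, with two vertices and one $2$-cell. Put $f=0$ on the vertices of $K$ and $g=0$ on the closed arc, and let both be $1$ elsewhere. The set $\{f\neq g\}$ meets one cell of each complex. Yet $W_1(\Dgm_0(f),\Dgm_0(g))=n-1$.
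\end{example}

\section{Cellular Wasserstein Stability on Two Complexes}

Let $K$ and $L$ be CW structures on a space $X$. Let $f$ be monotone on $K$ and $g$ monotone on $L$. We assume that their sublevel set homology is q-tame, which is automatic for finite complexes. We write $K\sqcup L$ for the disjoint union of the two sets of cells. The following quantities replace $|f(\sigma)-g(\sigma)|$.

\begin{definition}
The \emph{rise} and the \emph{drop} of a cell $\sigma$ of $K$ are
$$u(\sigma)=\Big(\sup_{[\sigma]}g-f(\sigma)\Big)_+,\qquad v(\sigma)=\Big(f(\sigma)-\inf_{\st\sigma}g\Big)_+.$$
For a cell of $L$ they are defined in $L$, with $f$ and $g$ exchanged.
\end{definition}

The proof has three steps. We first count the crossings of the matching induced by a submodule or a quotient. We then compose four such matchings to compare any two filtrations. Only in the last step do we use cells. The matching in the next lemma is that of \cite{BaL}. What we need in addition is the count.

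\begin{lemma}\label{lem:sub}
Let $M$ be q-tame and let $M'\subset M$ be a submodule.
\begin{enumerate}
\item[(a)] There is a matching from $\Dgm(M)$ to $\Dgm(M')$ which fixes deaths, does not decrease births, and has at most $\rk_{M/M'}(s,t)$ moves crossing $[s,t]$, for all regular $s<t$.
\item[(b)] There is a matching from $\Dgm(M)$ to $\Dgm(M/M')$ which fixes births, does not increase deaths, and has at most $\rk_{M'}(s,t)$ moves crossing $[s,t]$, for all regular $s<t$.
\end{enumerate}
In both matchings the first entry of every pair is a point of $\Dgm(M)$.
\end{lemma}
\begin{proof}
For $s<e$, let $n(s,e)$ and $n'(s,e)$ count the points of $\Dgm(M)$ and $\Dgm(M')$ with death $e$ and birth below $s$. These numbers are finite. So for each $e$ we can list the points with death $e$ in order of increasing birth. Match the $i$-th point for $M$ with the $i$-th point for $M'$, or with $(e,e)$ if the latter does not exist.

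Fix regular $s\leq t$ and let $Y_s$ be the image of $M_s$ in $M_t$. Put $M_\infty=0$ and $Z_r=\ker(M_t\to M_r)$ for $t\leq r\leq\infty$. For a subspace $Y\subset M_t$ and $t\leq r<r'\leq\infty$, set
$$\kappa_{r,r'}(Y)=\dim\big((Y\cap Z_{r'})/(Y\cap Z_r)\big).$$
This is monotone in $Y$, since it is the dimension of the image of $Y\cap Z_{r'}$ in $Z_{r'}/Z_r$. For $r>t$ it is the rank of $Y\to M_r$ minus the rank of $Y\to M_{r'}$.

Let $e>t$. Choose regular $r<e<r'$ close to $e$, or choose $r$ large and regular and $r'=\infty$ if $e=\infty$. Only finitely many points are born before $t$ and die after a given number larger than $t$. Thus for a close enough choice, \eqref{eq:rank} gives
$$\kappa_{r,r'}(Y_s)=n(s,e),\qquad\kappa_{r,r'}(M'_t)=n'(t,e).$$
Taking $s=t$ shows that $n'(t,e)\leq n(t,e)$. Hence every point of $\Dgm(M')$ is used, and no birth decreases.

Now let $s<t$. A birth can cross $[s,t]$ only if its death $e$ exceeds $t$ and $n(s,e)>0$, and there are finitely many such $e$. The number of crossings with death $e$ is
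$$\big(n(s,e)-n'(t,e)\big)_+\leq\kappa_{r,r'}(Y_s)-\kappa_{r,r'}(Y_s\cap M'_t).$$
Choose the intervals $(r,r']$ disjoint and complete them to a finite partition of $(t,\infty]$. The right hand side is nonnegative on every part. Its sum over the partition is
$$\dim Y_s-\dim(Y_s\cap M'_t)=\rk_{M/M'}(s,t).$$
This proves (a).

For (b), the dual module $M^*_t=(M_{-t})^*$ is q-tame, and by \eqref{eq:rank} its diagram is obtained by $(b,e)\mapsto(-e,-b)$. Apply (a) to $(M/M')^*\subset M^*$, whose quotient is $(M')^*$.
\end{proof}

For subspaces $P,Q$ of a topological space, put
$$\alpha_k(P,Q)=\dim\coker\big(H_k(P\cap Q)\to H_k(P)\big),\qquad
\gamma_k(P,Q)=\dim\ker\big(H_k(Q)\to H_k(P\cup Q)\big).$$

\begin{prop}\label{prop:cross}
Let $(F_t)$ and $(G_t)$ be filtrations of a topological space whose $k$-th homology modules are q-tame. There is a matching $\Mch_k$ from the diagram of $H_k(F)$ to that of $H_k(G)$ with the following property for all $s<t$ outside a countable set. At most $\alpha_k(F_s,G_t)$ births and $\gamma_k(F_s,G_t)$ deaths cross $[s,t]$ upwards. At most $\alpha_k(G_s,F_t)$ births and $\gamma_k(G_s,F_t)$ deaths cross it downwards.
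\end{prop}
\begin{proof}
Let $M=H_k(F)$ and $N=H_k(G)$. Let $M'$, $N'$ and $I$ be the images of $H_k(F\cap G)$ in $M$, $N$ and $H_k(F\cup G)$. We obtain q-tame modules
$$M\supset M'\twoheadrightarrow I\twoheadleftarrow N'\subset N.$$
Apply Lemma~\ref{lem:sub}(a) to $M'\subset M$ and then (b) to $M'\to I$, leaving a point fixed once it reaches the diagonal. This sends each $x\in\Dgm(M)$ to a point $x^\circ$ which is born no earlier and dies no later. The birth changes only in the first step and the death only in the second. The off-diagonal points $x^\circ$ run through $\Dgm(I)$ exactly once. Define $y^\circ$ for $y\in\Dgm(N)$ in the same way. Match $x$ with $y$ when $x^\circ$ and $y^\circ$ are the same element of $\Dgm(I)$. For the remaining points use the pairs $(x,x^\circ)$ and $(y^\circ,y)$.

If a birth crosses $[s,t]$ upwards in this matching, then it already does so in the step from $x$ to $x^\circ$. This happens at most $\rk_{M/M'}(s,t)$ times. Since $F_s\cap G_t\subset F_t\cap G_t$, the map $H_k(F_s)\to M_t/M'_t$ vanishes on the image of $H_k(F_s\cap G_t)$. So its rank is at most $\alpha_k(F_s,G_t)$.

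If a death crosses $[s,t]$ upwards, then it crosses downwards in the step from $y$ to $y^\circ$. This happens at most $\rk_{N''}(s,t)$ times, where $N''=\ker(N'\to I)$. A class in $N''_s$ vanishes in $F_s\cup G_s$, so its image in $H_k(G_t)$ vanishes in $F_s\cup G_t$. Hence $\rk_{N''}(s,t)\leq\gamma_k(F_s,G_t)$. The downward bounds follow because the construction is symmetric.
\end{proof}

All four bounds vanish when $F_s\subset G_t$ and $G_s\subset F_t$, so Proposition~\ref{prop:cross} contains bottleneck stability. We now return to $f$ and $g$. A \emph{common subcomplex} is a possibly empty set $J\subset X$ which is a subcomplex of both $K$ and $L$, with the same cells in both.

\begin{theorem}[Two-Complex Wasserstein Stability Theorem]\label{thm:main}
There are matchings $\Mch_k$ from $\Dgm_k(f)$ to $\Dgm_k(g)$ such that, for every convex cost $\phi$ and every common subcomplex $J$,
\begin{enumerate}
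\item[(i)] $\displaystyle\sum_k\cost_\phi(\Mch_k)\leq\sum_{\sigma\not\subset J}\phi(u(\sigma))+\sum_{\sigma}\phi(v(\sigma))$,
\item[(ii)] $\displaystyle\cost_\phi(\Mch_k)\leq\sum_{\dim\sigma=k}\phi(u(\sigma))+\sum_{\dim\sigma=k+1}\phi(v(\sigma))$,
\end{enumerate}
where $\sigma$ runs over $K\sqcup L$. For $\phi(x)=x^p$ these are bounds on $W_p^p$.
\end{theorem}

If $K=L=J$, the two copies of a cell have rises $(g-f)_+$ and $(f-g)_+$, and the same two numbers as drops. We thus recover both parts of Theorem~\ref{thm:ST} exactly. In Example~\ref{ex:sphere}, part (ii) gives the bound $n$, against the true value $n-1$.

\begin{proof}
Use the matchings of Proposition~\ref{prop:cross}. Fix $s<t$ and put $P=\{f\leq s\}$, $Q=\{g\leq t\}$. Let $P_0$ be the largest subcomplex of $K$ inside $P\cap Q$, and let $Q_1$ be the smallest subcomplex of $L$ containing $P\cup Q$. A cell $\sigma$ of $P\setminus P_0$ has $[\sigma]\not\subset Q$. A cell $\tau$ of $Q_1\setminus Q$ is a face of a cell which meets $P$. Therefore
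\begin{equation}\label{eq:cells}
f(\sigma)\leq s<t<f(\sigma)+u(\sigma),\qquad g(\tau)-v(\tau)\leq s<t<g(\tau).
\end{equation}
The exact sequences of the pairs $(P,P_0)$ and $(Q_1,Q)$ give
\begin{equation}\label{eq:squeeze}
\begin{aligned}
\alpha_k(P,Q)&\leq\dim\coker(H_kP_0\to H_kP)\leq\dim H_k(P,P_0)\leq\#_k(P\setminus P_0),\\
\gamma_k(P,Q)&\leq\dim\ker(H_kQ\to H_kQ_1)\leq\dim H_{k+1}(Q_1,Q)\leq\#_{k+1}(Q_1\setminus Q).
\end{aligned}
\end{equation}
Attach to every cell of $K\sqcup L$ two moves starting at its value, one going up by its rise and one going down by its drop. Apart from countably many $s$ and $t$, \eqref{eq:cells} and \eqref{eq:squeeze} bound the upward crossings of $\Mch_k$ by the crossings of the rises of $k$-cells of $K$ and the drops of $(k+1)$-cells of $L$. For downward crossings exchange $K$ and $L$. Lemma~\ref{lem:integrate} now gives (ii).

For (i) we must avoid counting the cells of $J$ twice. Put
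$$P'=P_0\cup(P\cap J),\qquad Q'=Q\cup(P\cap J).$$
These are subcomplexes of $K$ and $L$ respectively, and $P_0\cap J=P\cap Q\cap J$. By excision, both $(P',P_0)$ and $(Q',Q)$ have the homology of $(P\cap J,P\cap Q\cap J)$. So inclusion identifies $E=H_k(P',P_0)$ with $H_k(Q',Q)$. Consider
$$E\xrightarrow{\ \partial\ }H_{k-1}P_0\longrightarrow H_{k-1}Q.$$
The kernel of $\partial$ is isomorphic to $\coker(H_kP_0\to H_kP')$. The image of the composite is $\ker(H_{k-1}Q\to H_{k-1}Q')$. By rank and nullity,
\begin{equation}\label{eq:excision}
\dim\coker(H_kP_0\to H_kP')+\dim\ker(H_{k-1}Q\to H_{k-1}Q')\leq\dim E\leq\#_k(Q'\setminus Q).
\end{equation}
Passing from $P'$ to $P$ increases the first dimension by at most $\#_k(P\setminus P')$. Passing from $Q'$ to $Q_1$ increases the second by at most $\#_k(Q_1\setminus Q')$. Thus
$$\alpha_k(P,Q)+\gamma_{k-1}(P,Q)\leq\#_k(P\setminus P')+\#_k(Q_1\setminus Q).$$
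No cell of $P\setminus P'$ lies in $J$. Sum over $k$ and conclude as before.
\end{proof}

On a single complex we get a finer bound, which is unchanged by subdivision.

\begin{corollary}\label{cor:betti}
Suppose $K=L$, and put $P=\{f\leq s\}$, $Q=\{g\leq t\}$. For $s<t$ outside a countable set, the number of moves of all the $\Mch_k$ which cross $[s,t]$ upwards is at most
$$\dim H_*(P,P\cap Q)=\dim H_*(P\cup Q,Q).$$
The same holds downwards with $f$ and $g$ exchanged.
\end{corollary}
\begin{proof}
Take $J=X$ in \eqref{eq:excision}, so that $P_0=P\cap Q$, $P'=P$ and $Q'=P\cup Q$.
\end{proof}

The class of costs cannot be enlarged. In particular, the theorem fails for $x^p$ with $0<p<1$.

\begin{prop}
Let $\phi$ be a cost. Suppose that for all monotone $f,g$ on a closed edge there is a matching of $\Dgm_0(f)$ and $\Dgm_0(g)$ of cost at most $\sum_\sigma\phi(|f(\sigma)-g(\sigma)|)$. Then $\phi$ is convex.
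\end{prop}
\begin{proof}
Let $x\geq0$ and $w>0$. Give the vertices the values $0,w$ under $f$ and $x+2w,x+w$ under $g$. Give the edge a large value $D$ under both. The diagrams are $\{(0,\infty),(w,D)\}$ and $\{(x+w,\infty),(x+2w,D)\}$, so every matching costs at least $2\phi(x+w)$. Hence $2\phi(x+w)\leq\phi(x)+\phi(x+2w)$. A monotone midpoint convex function is convex.
\end{proof}

\subsection{Functions which vary on cells}
Now let $f,g:X\to\R$ be continuous. Let $K$ and $L$ be finite simplicial or cubical structures on $X$. In each of them, two closed cells meet in a closed cell or not at all.

\begin{definition}
The \emph{local diagram} of $f$ on a cell $\sigma$ of $K$ is the diagram of
$$M^\sigma_t=H_*\big(\bar\sigma\cap\{f<t\},\ \partial\sigma\cap\{f<t\}\big).$$
This module is q-tame by the exact sequence of the pair. A point $(b,e)$ in degree $j$ gives a \emph{critical value} $b$ of index $j$ and, if $e<\infty$, a critical value $e$ of index $j+1$. For either of these values $z$ we set
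$$\ell_z=e-b,\qquad\eps_z=\eps_\sigma=\sup_{\st\sigma}|f-g|.$$
Let $\mathcal Z$ be the family of all critical values of $f$ on cells of $K$ and of $g$ on cells of $L$.
\end{definition}

\begin{theorem}\label{thm:cont}
There are matchings $\Mch_k$ from $\Dgm_k(f)$ to $\Dgm_k(g)$ such that, for every convex cost $\phi$,
$$\cost_\phi(\Mch_k)\leq\sum_{z\in\mathcal Z,\ \operatorname{index}z\in\{k,k+1\}}\Big(\phi(\eps_z)-\phi\big((\eps_z-\ell_z)_+\big)\Big).$$
Consequently $W_p(\Dgm(f),\Dgm(g))^p\leq2\sum_{z\in\mathcal Z}\eps_z^{p-1}\min(\eps_z,p\ell_z)$.
\end{theorem}

A linear function on a simplex $\sigma$ has one critical value, of index $\dim\sigma$. For piecewise linear functions the first bound therefore has the form of Theorem~\ref{thm:ST}(ii).

\begin{proof}
Call a singular simplex \emph{small} if it lies in a closed cell of $K$. The least such cell is its \emph{carrier}. If $O\subset X$ is open, the small simplices compute the homology of the intersection of $O$ with any subcomplex. Indeed, $O$ has a locally finite triangulation in which all the sets $O\cap\bar\sigma$ are subcomplexes, so this follows from Mayer--Vietoris and induction on the number of cells.

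Let $r$ be a real function on the cells of $K$, with $r(\tau)\geq r(\sigma)$ whenever $\tau$ is a face of $\sigma$. The small simplices on which $f<r(\text{carrier})$ span a chain complex $S(r)$. Filter it by the dimension of the carrier. The associated graded complex is $\bigoplus_\sigma D_\sigma(r(\sigma))$, where $D_\sigma(c)$ is spanned by the simplices with carrier $\sigma$ on which $f<c$. By the previous paragraph, $D_\sigma(c)$ has homology $M^\sigma_c$. For two such functions $r\leq r'$ we get
\begin{equation}\label{eq:window}
\dim H_j\big(S(r')/S(r)\big)\leq\sum_\sigma\dim H_j\big(D_\sigma(r'(\sigma))/D_\sigma(r(\sigma))\big).
\end{equation}
Chains have compact support, so $M^\sigma_c$ is the direct limit of the earlier spaces. Together with \eqref{eq:rank}, this shows that for regular $c<c'$ the cokernel of $M^\sigma_c\to M^\sigma_{c'}$ counts the points with $c<b<c'<e$. Likewise the kernel counts those with $b<c<e<c'$. So, for regular values of $r$ and $r'$, the term of $\sigma$ in \eqref{eq:window} counts the critical values of index $j$ which lie in the \emph{window} $(r(\sigma),r'(\sigma))$ while the other end of their bar does not.

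Apply Proposition~\ref{prop:cross} to the open sublevel sets. Let $t=s+\delta$, $P=\{f<s\}$ and $Q=\{g<t\}$. First take
$$r(\sigma)=\min\Big(s,\ t-\sup_{\bar\sigma}|f-g|\Big),\qquad r'=s.$$
Then $S(r')$ computes $H_*(P)$ and $S(r)$ consists of chains in $P\cap Q$. Hence $\alpha_k(P,Q)\leq\dim H_k(S(r')/S(r))$. Next make the same construction for $g$ on $L$, with
$$r=t,\qquad r'(\sigma)=\max(t,\ s+\eps_\sigma).$$
Then $S(r)$ computes $H_*(Q)$ and $S(r')$ contains every small simplex in $P\cup Q$. Hence $\gamma_k(P,Q)\leq\dim H_{k+1}(S(r')/S(r))$.

Fix $\delta$ and let $s$ vary. In both cases the window of $\sigma$ slides at unit speed and has a fixed length $w\leq(\eps_\sigma-\delta)_+$. A critical value $z$ is counted for a set of $s$ of measure $\min(w,\ell_z)$. Adding the downward crossings, we obtain for $\Mch_k$
$$\Theta(\delta)\leq\sum_z\min\big((\eps_z-\delta)_+,\ell_z\big)=\sum_z\Big((\eps_z-\delta)_+-\big((\eps_z-\ell_z)_+-\delta\big)_+\Big),$$
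where $z$ has index $k$ or $k+1$. Lemma~\ref{lem:integrate} gives the first claim. The second follows by summing over $k$, since $\eps^p-(\eps-\ell)_+^p\leq\eps^{p-1}\min(\eps,p\ell)$.
\end{proof}

\section{Applications}

The first two applications use a bound on how much homology one closed cell can change. For the simplex it is a theorem of Bj\"orner and Kalai \cite{BK}. The averaging argument below also covers the cube.

\begin{lemma}\label{lem:polytope}
Let $\Pi$ be a simplex or cube of dimension $d$ with $n_j$ faces of dimension $j$, and put $h_j=\sum_{i=j}^d(-1)^{i-j}n_i$. Every subcomplex $\Gamma\subset\Pi$, possibly empty, satisfies $\dim H_*(\Pi,\Gamma)\leq\max_jh_j$. If $\Gamma$ is the $(j-1)$-skeleton, then $\dim H_*(\Pi,\Gamma)=h_j$.
\end{lemma}
\begin{proof}
The cochain complex of $\Pi$ is exact in positive degrees. So its coboundary in degree $j$ has nullity $h_j>0$ and rank $h_{j+1}$, where $h_{d+1}=0$. This proves the last statement.

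The complex $C^*(\Pi,\Gamma)$ is spanned by the faces outside $\Gamma$. Suppose these include a fraction $x_j$ of the $j$-faces. Choose $h_{j+1}$ faces of dimension $j$ with independent coboundaries, and apply a uniformly random symmetry of $\Pi$. The symmetries act transitively on $j$-faces, so on average $x_jh_{j+1}$ of the chosen faces land outside $\Gamma$. Hence the coboundary on $C^j(\Pi,\Gamma)$ has rank at least $x_jh_{j+1}$. With $x_{-1}=0$ we get
$$\dim H^j(\Pi,\Gamma)\leq x_jn_j-x_jh_{j+1}-x_{j-1}h_j=(x_j-x_{j-1})h_j.$$
Therefore $\sum_j\dim H^j(\Pi,\Gamma)/h_j\leq x_d\leq1$.
\end{proof}

For the simplex and for the cube the maxima are, respectively,
$$m_d=\binom d{\lfloor d/2\rfloor},\qquad c_d=\max_{0\leq j\leq d}\ \sum_{i=j}^d(-1)^{i-j}2^{d-i}\binom di.$$
The first values of $c_d$ are $1,3,7,17,49$. Since $n_j=h_j+h_{j+1}$, it has order $3^d/\sqrt d$.

\subsection{The optimal constant for grayscale images}
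A $d$-dimensional image assigns a real number to each pixel of a finite rectangular grid. As in \cite{ST}, we consider two filtrations. In Method~1 the pixels are closed $d$-cubes, and the sublevel sets are unions of pixels. In Method~2 the pixels are the vertices of a cubical grid, and a cube enters with its last vertex. For both methods \cite{ST} states stability with constant $3^d$, and the argument given there yields $3^{d/p}$.

\begin{theorem}\label{thm:image}
For either method, two images $f,g$ on the same grid satisfy
$$W_p(\Dgm(f),\Dgm(g))\leq c_d^{1/p}\|f-g\|_p,$$
where the norm is taken over the pixels. The constant is attained for every $d$ and $p$.
\end{theorem}
\begin{proof}
Adding one pixel to a set of pixels produces a pair of complexes whose relative homology has dimension at most $c_d$. In Method~1 this follows from excision and Lemma~\ref{lem:polytope}. In Method~2, the cubes of the infinite grid which contain a given vertex correspond to the faces of a $d$-cube $\Pi$, with incidence reversed. This identifies the relative chain complex with $C^{d-*}(\Pi,\Gamma)$ for some subcomplex $\Gamma$, so the lemma applies again.

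Let $P=\{f\leq s\}$ and $Q=\{g\leq t\}$. Adding the pixels with $f\leq s$ and $g>t$ turns $Q$ into $P\cup Q$ in Method~1, and $P\cap Q$ into $P$ in Method~2. By Corollary~\ref{cor:betti}, the number of upward crossings is at most $c_d$ times the number of these pixels. The downward case is symmetric, and Lemma~\ref{lem:integrate} gives the inequality.

For sharpness take a grid of side $3$, and choose $j$ with $h_j=c_d$. Each outer pixel, viewed as a cube, shares a proper face with the central one. In Method~1 give it the value $-1$ if that face has dimension less than $j$, and $1$ otherwise. In Method~2 use the opposite signs. Give the central pixel the value $0$ in $f$ and $1/2$ in $g$.

When the central pixel enters, $\Gamma$ is the $(j-1)$-skeleton. Hence $c_d$ points of $\Dgm(f)$ have a coordinate $0$, and their lifetimes are at least $1$. All coordinates in $\Dgm(g)$ lie in $\{-1,1/2,1,\infty\}$. In any matching, each of these $c_d$ points thus has a move of length at least $1/2=\|f-g\|_p$.
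\end{proof}

\subsection{Stability under a change of triangulation}
The inequality refuted by Example~\ref{ex:sphere} does hold for simplicial complexes, but its constant must grow exponentially with the dimension. Triangulations here are topological.

\begin{theorem}\label{thm:tri}
Let $C_{d,p}$ be the least constant such that
$$W_p(\Dgm(f),\Dgm(g))\leq C_{d,p}\Big(\sum_{\sigma\in K\sqcup L}\sup_\sigma|f-g|^p\Big)^{1/p}$$
whenever $K,L$ are finite triangulations of one space, of dimension at most $d$, and $f,g$ are monotone on $K,L$ respectively. Then
$$\tfrac14\,m_d^{1/p}\leq C_{d,p}\leq(1+m_d)^{1/p}.$$
\end{theorem}
\begin{proof}
We use the notation of \eqref{eq:squeeze}. Since $Q$ is closed and $[\sigma]=\bar\sigma$, every simplex of $P\setminus P_0$ meets $P\setminus Q$. The complex $Q_1$ is obtained from $Q$ by adding the closures of the simplices of $L$ which meet $P\setminus Q$. Add them one at a time and use Lemma~\ref{lem:polytope}. By \eqref{eq:squeeze}, the total number of upward crossings is at most
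$$\#\Big\{\sigma\in K:f(\sigma)\leq s,\ \sup_\sigma g>t\Big\}+m_d\,\#\Big\{\tau\in L:\inf_\tau f\leq s,\ g(\tau)>t\Big\}.$$
Symmetry and Lemma~\ref{lem:integrate} give the upper bound.

For $d\leq2$, a one-point space gives the lower bound. Let $d\geq3$. Let $\Sigma$ be a closed $(d-1)$-simplex with barycentre $o$, and let $\rho:\Sigma\to[0,1]$ be $d$ times the least barycentric coordinate. Then
$$X=\{(x,y):x\in\Sigma,\ 0\leq y\leq2\rho(x)\}$$
is a $d$-simplex with base $\Sigma$. Obtain $K$ by coning its boundary from $w=(o,1)$. The set $\sigma=\{0<y<\rho(x)\}$ is a cell of $K$.

Put $j=\lfloor(d-1)/2\rfloor$. Let $A$ be the union of $\partial\Sigma$ and the cone from $w$ over the skeleton $\Sigma^{(j-1)}$. This is a subcomplex of $K$ lying in the graph of $\rho$. As $\widetilde H_{j-1}(\partial\Sigma)=0$, Mayer--Vietoris gives
$$\dim H_j(A)\geq\dim\widetilde H_{j-1}(\Sigma^{(j-1)})=\binom{d-1}j\geq m_d/2.$$

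Let $A_0\subset\Sigma$ be the projection of $A$, and let $B$ be the graph of $\rho'=\rho/(1+\operatorname{dist}(\cdot,A_0))$. The bipyramid $\{|y|\leq\rho(x)\}$ consists of two simplices glued along $\Sigma$. Map it to $X$ by keeping $x$, sending the heights $-\rho,0,\rho$ to $0,\rho',2\rho$, and interpolating linearly. This is a homeomorphism. It gives a triangulation $L$ of $X$ in which $B$ is a closed simplex.

Put $f=0$ on $A$ and $g=0$ on $B$, and let both be $1$ elsewhere. They differ exactly on $B\setminus A$, which lies in $\sigma$ and in the interior of the simplex $B$. So the sum in the theorem equals $2$. The diagram $\Dgm_j(g)$ is empty, while $\Dgm_j(f)$ contains at least $m_d/2$ copies of $(0,1)$. Thus $W_p^p\geq2^{-p}m_d$, and $C_{d,p}^p\geq2^{-p-1}m_d\geq4^{-p}m_d$.
\end{proof}

\subsection{Stability in integral norms}\label{sec:Lp}
Theorem~\ref{thm:cont} lets us replace the sum over cells by an integral. We need a standard count, proved in Appendix~\ref{app}.

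\begin{lemma}\label{lem:poly}
On a simplex or cube of dimension at most $d$, the local diagram of a polynomial of degree at most $m$, where $m\geq1$, has at most $(3m)^d$ points.
\end{lemma}

\begin{corollary}
Let $K$ be a finite simplicial complex of dimension $d$, and let $\nu$ be the sum of the uniform probability measures on its maximal simplices. If $f,g$ are continuous, and polynomial of degree at most $m$ on each simplex, then
$$W_p(\Dgm(f),\Dgm(g))\leq C\|f-g\|_{L^p(\nu)},$$
where $C$ depends only on $d$ and $m$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:cont} and Lemma~\ref{lem:poly} bound $W_p^p$ by a constant times $\sum_\sigma\eps_\sigma^p$. This sum is at most $2^{d+1}\sum_\tau\sup_\tau|f-g|^p$, with $\tau$ running over the maximal simplices. By equivalence of norms on polynomials of degree at most $m$, we have $\sup_\tau|f-g|\leq C\|f-g\|_{L^1(\tau,\nu)}\leq C\|f-g\|_{L^p(\tau,\nu)}$.
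\end{proof}

Let $\mathcal T_N$ be the space of real trigonometric polynomials on $\R^d/\mathbb Z^d$ of degree at most $N$ in each variable. These vary at scale $1/N$, so the natural analogue of Theorem~\ref{thm:ST} would be $W_p\leq CN^{d/p}\|f-g\|_{L^p}$. This is false, and we can determine the loss. Put
$$\omega_{N,p}(\eta)=\sup\big\{W_p(\Dgm(f),\Dgm(g)):f,g\in\mathcal T_N,\ \|f\|_{L^p},\|g\|_{L^p}\leq1,\ \|f-g\|_{L^p}\leq\eta\big\},$$
and let $\Lambda(x)=\log(16+x)/\log\log(16+x)$, an increasing function of $x\geq0$.

\begin{theorem}\label{thm:trig}
For $N\geq1$, $1\leq p<\infty$ and $0<\eta\leq1$,
$$\omega_{N,p}(\eta)\asymp\eta\,N^{d/p}\,\min\big(N,\Lambda(1/\eta)\big)^{d/p},$$
with implied constants depending only on $d$.
\end{theorem}
\begin{proof}
Below, $C$ denotes constants depending only on $d$.

\emph{Upper bound.} Let $K=L$ be the cubical grid of side $1/(3N)$. For $h\in\mathcal T_N$ we use Bernstein's inequality $\|\partial^ah\|_{L^p}\leq(2\pi N)^{|a|}\|h\|_{L^p}$ and the Plancherel--P\'olya inequality
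\begin{equation}\label{eq:PP}
\Big(\sum_{\sigma\in K}\sup_{\st\sigma}|h|^p\Big)^{1/p}\leq CN^{d/p}\|h\|_{L^p}
\end{equation}
(see Appendix~\ref{app}). In particular $\|(\eps_\sigma)\|_{\ell^p}\leq CN^{d/p}\eta$.

Let $E_m(\sigma)$ be the uniform distance on $\bar\sigma$ from $f$ to the polynomials of degree less than $m$. Taylor's formula gives $E_m(\sigma)\leq N^{-m}\sum_{|a|=m}\sup_\sigma|\partial^af|/a!$. Hence $\|E_m\|_{\ell^p}\leq CN^{d/p}(2\pi d)^m/m!$, and the numbers
$$R_\sigma=\sum_{m\geq1}\sqrt{m!}\,E_m(\sigma)\qquad\text{satisfy}\qquad\|(R_\sigma)\|_{\ell^p}\leq CN^{d/p}.$$
Given $\lambda>0$, there is $1\leq m\leq C\Lambda(R_\sigma/\lambda)$ with $\sqrt{m!}>2R_\sigma/\lambda$, and then $E_m(\sigma)<\lambda/2$. By bottleneck stability and Lemma~\ref{lem:poly}, the number of points of lifetime greater than $\lambda$ in the local diagram of $f$ on $\sigma$ is at most
$$C\Lambda(R_\sigma/\lambda)^d\leq C\Lambda(1/\eta)^d\Big(1+\sqrt{\eta R_\sigma/\lambda}\Big).$$
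Here we used $\Lambda(xy)\leq\Lambda(x)(1+\log y)$ for $y\geq1$. Integrating over $0<\lambda<\eps_\sigma$ shows that the critical values of $f$ on $\sigma$ satisfy
$$\sum_z\min(\eps_\sigma,\ell_z)\leq C\Lambda(1/\eta)^d(\eps_\sigma+\eta R_\sigma).$$
So $f$ contributes at most $Cp\,\Lambda(1/\eta)^d\sum_\sigma(\eps_\sigma+\eta R_\sigma)^p$ to the bound of Theorem~\ref{thm:cont}. The same argument applies to $g$. Taking $p$-th roots gives $W_p\leq C\eta N^{d/p}\Lambda(1/\eta)^{d/p}$.

Morse functions are dense in $\mathcal T_N$, and by B\'ezout's theorem in the variables $e^{2\pi ix_j}$ they have at most $(2dN)^d$ critical points. By bottleneck stability, every element of $\mathcal T_N$ has at most that many points in its diagram. Thus we also have $W_p\leq CN^{d/p}\|f-g\|_\infty\leq C\eta N^{2d/p}$, by \eqref{eq:PP}.

\emph{Lower bound.} The function $\Psi_m(x)=\big(\sin(\pi mx)/(m\sin\pi x)\big)^2$ has degree $m-1$, values in $[0,1]$ and integral $1/m$. Hence $\|\Psi_m\|_{L^p}\leq m^{-1/p}$. Comparing the minima of $0$ and $-\eta N^{d/p}\prod_i\Psi_N(x_i)$ gives $\omega_{N,p}(\eta)\geq\eta N^{d/p}$. We may therefore assume that $\min(N,\Lambda(1/\eta))$ is large in terms of $d$. Then there is a positive integer $k\geq\min(N,\Lambda(1/\eta))/C$ with
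$$k+1\leq N,\qquad(4k+4)^{2k+d}\leq1/\eta.$$
Let $m=\lfloor N/(k+1)\rfloor$, let $T_k$ be the Chebyshev polynomial, and set
$$f(x)=\Big(\sum_{i=1}^dT_k(N\sin\pi x_i)^2-1\Big)\prod_{i=1}^d\Psi_m(x_i)^{k+1},\qquad g(x)=f(x)+3^d\prod_{i=1}^d\Psi_N(x_i).$$
Both lie in $\mathcal T_N$, because $T_k^2$ is even and $k+(k+1)(m-1)\leq N$.

If $|x|\leq1/2$ and $|N\sin\pi x|\leq1$, then $|x|\leq1/(2N)$. For such $x$,
$$\Psi_N(x)\geq\frac4{\pi^2}>\frac13,\qquad\Psi_m(x)^{k+1}\geq\Big(1-\frac{\pi^2}{12(k+1)^2}\Big)^{k+1}\geq\frac12.$$
The set $\{|T_k|<1\}$ consists of $k$ disjoint open intervals in $(-1,1)$, each containing a zero. Thus $\{f<0\}$ lies in $k^d$ disjoint open boxes, each of which contains a point with $f\leq-2^{-d}$. It follows that $\Dgm_0(f)$ has at least $k^d$ points with $b\leq-2^{-d}$ and $e\geq0$. On the other hand $f\geq-1$, so $g\geq0$ everywhere. Each of these points therefore has a move of length at least $2^{-d-1}$ in any matching, and $W_p\geq2^{-d-1}k^{d/p}$.

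Finally, $|T_k(y)|\leq\max(1,2|y|)^k$ and
$$\max(1,2N|\sin\pi x|)^2\,\Psi_m(x)\leq(2N/m)^2\leq(4k+4)^2.$$
Hence $|f|\leq d(4k+4)^{2k}\prod_i\Psi_m(x_i)$, and
$$\|f\|_{L^p}\leq d(4k+4)^{2k+d}N^{-d/p}\leq3^dN^{-d/p}/\eta,\qquad\|f-g\|_{L^p}\leq3^dN^{-d/p}.$$
After multiplication by $\eta N^{d/p}/(2\cdot3^d)$, the pair is admissible in the definition of $\omega_{N,p}(\eta)$. This gives $\omega_{N,p}(\eta)\geq\eta(Nk)^{d/p}/C$.
\end{proof}

\section{Consequences for topological summaries}

Many summaries of persistence diagrams are Lipschitz for $W_1$. Examples are persistence images and suitably weighted rank functions; see \cite[Section 6]{ST}. All our upper bounds include $p=1$, so they pass to these summaries. For instance, Theorems~\ref{thm:main} and~\ref{thm:image} give the following.

\begin{corollary}
Let $T$ be a map from persistence diagrams to a metric space which is $C_T$-Lipschitz for $W_1$. In the setting of Theorem~\ref{thm:main}, the distance between $T(\Dgm_k(f))$ and $T(\Dgm_k(g))$ is at most
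$$C_T\Big(\sum_{\dim\sigma=k}u(\sigma)+\sum_{\dim\sigma=k+1}v(\sigma)\Big).$$
For two $d$-dimensional images on one grid it is at most $C_Tc_d\|f-g\|_1$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AGRS} J.~Agerberg, A.~Guidolin, I.~Ren and M.~Scolamiero. Algebraic Wasserstein distances and stable homological invariants of data. arXiv:2301.06484.

\bibitem{BaL} U.~Bauer and M.~Lesnick. Induced matchings and the algebraic stability of persistence barcodes. \emph{J. Comput. Geom.} 6(2):162--191, 2015.

\bibitem{Bj} H.~B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. arXiv preprint, 2023.

\bibitem{BjL} H.~B. Bjerkevik and M.~Lesnick. $\ell^p$-distances on multiparameter persistence modules. arXiv:2106.13589.

\bibitem{BK} A.~Bj\"orner and G.~Kalai. An extended Euler--Poincar\'e theorem. \emph{Acta Math.} 161:279--303, 1988.

\bibitem{BSS} P.~Bubenik, J.~Scott and D.~Stanley. Exact weights, path metrics, and algebraic Wasserstein distances. \emph{J. Appl. Comput. Topol.} 7:185--219, 2023.

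\bibitem{BPPPSS} L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich, E.~Shelukhin and V.~Stojisavljevi\'c. Coarse nodal count and topological persistence. arXiv:2206.06347.

\bibitem{CSGO} F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{CGS} O.~A. Chubet, K.~P. Gardner and D.~R. Sheehy. A theory of sub-barcodes. arXiv:2206.10504.

\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.} 37:103--120, 2007.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer and Y.~Mileyko. Lipschitz functions have $L_p$-stable persistence. \emph{Found. Comput. Math.} 10:127--139, 2010.

\bibitem{CEM} D.~Cohen-Steiner, H.~Edelsbrunner and D.~Morozov. Vines and vineyards by updating persistence in linear time. In \emph{Proc. 22nd Symposium on Computational Geometry}, 119--126, 2006.

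\bibitem{GM} M.~Goresky and R.~MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.

\bibitem{Pe1} D.~Perez. On $C^0$-persistent homology and trees. arXiv:2012.02634.

\bibitem{Pe2} D.~Perez. Euler and Betti curves are stable under Wasserstein deformations of distributions of stochastic processes. arXiv:2211.12384.

\bibitem{ST} P.~Skraba and K.~Turner. Wasserstein stability for persistence diagrams. arXiv:2006.16824.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:Lp}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
By bottleneck stability it is enough to treat a dense set of polynomials. Add a generic linear function. By Sard's theorem, the restriction to each closed face then has only nondegenerate critical points, none on the boundary of that face. There are at most $3^d$ faces, and by B\'ezout's theorem each contains at most $m^d$ critical points.

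By stratified Morse theory \cite{GM}, the relative homology of the sublevel sets changes only at these points, and the change at each is a tensor product of local factors. The tangential factor has dimension one. Each normal direction contributes the factor of the pair $([0,\infty),\{0\})$. This factor has dimension $0$ if the function increases inwards, and dimension $1$ if it decreases. So each critical point creates at most one point of the local diagram.
\end{proof}

\begin{proof}[Proof of \eqref{eq:PP}]
On an interval of length $l$ we have $\sup|h|\leq l^{-1}\int|h|+\int|h'|$. Apply this in each variable on a $d$-cube $\tau$ of side $l=1/(3N)$, and then use H\"older's inequality. This gives
$$\sup_\tau|h|\leq\sum_{a\in\{0,1\}^d}l^{|a|-d/p}\|\partial^ah\|_{L^p(\tau)}.$$
Take the $\ell^p$ norm over the $d$-cubes and apply Bernstein's inequality. The star of a cell is covered by the closed $d$-cubes containing that cell, and each $d$-cube has $3^d$ faces. So the sum in \eqref{eq:PP} is at most $3^d\sum_\tau\sup_\tau|h|^p$, and the claim follows.
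\end{proof}

\end{document}
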